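\documentclass[a4paper,11pt]{amsart}

\title[Compactifications of measurable wreath products]{The WAP and Hilbert compactifications of measurable wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[T1]{fontenc}
\usepackage{stmaryrd}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\def\mbE{\mathbb{E}}
\def\Reg{\mathfrak{R}}
\def\mcA{\mathcal{A}}
\def\mcC{\mathcal{C}}
\def\mcF{\mathcal{F}}
\def\mcH{\mathcal{H}}
\def\mcK{\mathcal{K}}
\def\mcM{\mathcal{M}}
\def\mcN{\mathcal{N}}
\def\mcP{\mathcal{P}}
\def\mcQ{\mathcal{Q}}
\def\mcS{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\WAP}{WAP}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\tp}{tp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
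\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\begin{abstract}
Let $G$ be a Polish group and let $G\wr\Omega=L^0(\Omega,G)\rtimes\Aut(\Omega)$. When $G$ is Roelcke precompact, we show that the weakly almost periodic and Hilbert compactifications of $G\wr\Omega$ are the Markov randomizations of those of $G$, answering two questions of Ibarluc\'ia. The same argument determines the stable and the NIP formulas of the randomization of an arbitrary theory. We then compute the Hilbert compactification of $G\wr\Omega$ for every Polish group $G$, and prove that it is the Markov randomization of $H(G)$ exactly when $H(G\times G)\simeq H(G)\times H(G)$. Finally, we show that the weakly almost periodic analogue of this computation fails for every countably infinite discrete group.
\end{abstract}
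\maketitle
\tableofcontents

\section*{Introduction}

Randomization replaces a structure $M$ by the metric structure $M^R$ of $M$-valued random variables. It was introduced by Keisler \cite{kei99} and recast in continuous logic in \cite{benkei,benOntheories}. It respects the main dividing lines of model theory formula by formula: if $\varphi(x,y)$ is stable, or NIP, then so is its expected value $\mbE\llbracket\varphi(x,y)\rrbracket$ \cite{benkei,benOntheories,benVapChe}.

Ibarluc\'ia \cite{iba} gave the construction a dynamical form. He proved that if $G$ is the automorphism group of a separable structure $M$, then that of $M^R$ is the \emph{measurable wreath product} $G\wr\Omega=L^0(\Omega,G)\rtimes\Aut(\Omega)$, where $\Omega$ is the unit interval. For Roelcke precompact $G$, he computed the Roelcke compactification of this group:
$$R(G\wr\Omega)\simeq\mcM(\Omega,R(G)).$$
Here $\mcM(\Omega,X)$, the \emph{Markov randomization} of $X$, consists of the probability measures on $\Omega\times X\times\Omega$ whose two outer marginals are Lebesgue measure.

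The compactification $R(G)$ has two distinguished factors. One is the weakly almost periodic (WAP) compactification $W(G)$, which corresponds to the stable formulas \cite{bentsa}. The other is the Hilbert compactification $H(G)$, which corresponds to the unitary representations \cite{bit}. Questions~3.6 and~3.11 of \cite{iba} (we use the numbering of the arXiv version) ask whether
\begin{equation}\label{eq:formulas}
W(G\wr\Omega)\simeq\mcM(\Omega,W(G))\qquad\text{and}\qquad H(G\wr\Omega)\simeq\mcM(\Omega,H(G))
\end{equation}
for every Roelcke precompact Polish group. The results of \cite{iba} give the first formula when $W(G)=R(G)$ and the second when $H(G)=R(G)$. For trivial $G$, see also Glasner \cite{glasner}.

In Section~\ref{s:factors} we answer both questions affirmatively (Theorem~\ref{thm:roelcke}). The proof rests on a lemma about spaces of measures, which also yields converses to the known preservation theorems. In particular, for any complete theory, whether $\aleph_0$-categorical or not, every stable formula of the randomization is a continuous combination of expected values of stable formulas, and likewise for NIP.

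The rest of the paper concerns arbitrary Polish groups. In Section~\ref{s:hilbert} we determine $H(G\wr\Omega)$ with no hypothesis on $G$ (Theorem~\ref{thm:hilbert}). Its continuous functions are the uniform limits of sums of functions
$$gt\longmapsto\int_{\Omega^n}\varphi(g(\omega_1),\dots,g(\omega_n))\prod_{i=1}^n e_i(\omega_i)\,e'_i(t^{-1}\omega_i)\,d\omega,$$
where $\varphi$ is a unitary matrix coefficient of $G^n$ and $e_i,e_i'\in L^\infty(\Omega)$. From this we obtain the exact range of validity of the second formula in \eqref{eq:formulas} (Theorem~\ref{thm:criterion}):
$$H(G\wr\Omega)\simeq\mcM(\Omega,H(G))\quad\Longleftrightarrow\quad H(G\times G)\simeq H(G)\times H(G).$$
Thus the formula holds for $\mathrm{SL}_n(\mathbb R)$ and fails for $\mathbb Z$. Besides \cite{iba}, the closest earlier works are Solecki's classification of the unitary representations of $L^0(\Omega,\mathbb T)$ \cite{solecki} and Neretin's study of semigroups of polymorphisms as weak closures \cite{neretin}.

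One might expect $W(G\wr\Omega)$ to have the same description, with $\varphi$ weakly almost periodic. In Section~\ref{s:wap} we disprove this for every countably infinite discrete group, by means of a normalized entropy (Theorem~\ref{thm:entropy}). The condition $W(G\times G)\simeq W(G)\times W(G)$ is necessary for the first formula in \eqref{eq:formulas}. We have not been able to decide whether it is sufficient.

\noindent\hrulefill

\section{Preliminaries}

\subsection{Notation}

We write $\mu$ for Lebesgue measure on $\Omega=[0,1]$, and $\Aut(\Omega)$ for the Polish group of its measure-preserving automorphisms. The letter $G$ always denotes a Polish group, and $G^\Omega\coloneqq L^0(\Omega,G)$ carries the topology of convergence in measure. The elements of $G\wr\Omega=G^\Omega\rtimes\Aut(\Omega)$ are written $gt$, with $tgt^{-1}=g\circ t^{-1}$.

For measurable $A\subset\Omega$, let $G^A$ be the normal subgroup of $G^\Omega$ formed by the functions equal to $1$ outside $A$. For $x\in G$, let $x^A\in G^A$ be the function equal to $x$ on $A$. The map $x\mapsto x^A$ is a continuous homomorphism. Any neighborhood of $1$ in $G^\Omega$ contains $G^A$ as soon as $\mu(A)$ is small enough.

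Partitions of $\Omega$ are finite and measurable, and null cells are discarded. Given a partition $\mcP$, we let $\Aut(\Omega,\mcP)$ be the group of transformations that preserve each cell. Any neighborhood of $1$ in $\Aut(\Omega)$ contains a group of this form.

\subsection{Compactifications}

Representations are always strongly continuous. We denote by $B(G)$ the algebra of matrix coefficients of unitary representations of $G$, and by $\Hilb(G)$ its uniform closure. A bounded continuous function $f$ on $G$ belongs to $\WAP(G)$ if
$$\lim_i\lim_jf(x_iy_j)=\lim_j\lim_if(x_iy_j)$$
for all sequences for which both sides exist. Equivalently, $f$ is a matrix coefficient of an isometric representation on a reflexive Banach space. Finally, $\UC(G)$ is the algebra of bounded functions that are both left and right uniformly continuous. We have
$$\Hilb(G)\subset\WAP(G)\subset\UC(G).$$
These closed algebras are stable under left and right translations and under pullback by continuous homomorphisms. Their spectra are $H(G)$, $W(G)$ and $R(G)$. See \cite[\textsection 1]{bit} for these facts and their sources.

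If $\iota\colon G\to X$ is a compactification, we regard $C(X)$ as an algebra of functions on $G$. Thus $X\simeq Y$ means that $C(X)=C(Y)$.

\subsection{Markov randomizations and polynomials}

For a compact Hausdorff space $X$, let $\Reg(X)$ be the weak$^*$ compact space of Radon probability measures on $X$. As in \cite{iba}, but without assuming metrizability, we set
\begin{align*}
\mcS(\Omega,X)&\coloneqq\{\lambda\in\Reg(\Omega\times X):\text{the first marginal of $\lambda$ is $\mu$}\},\\
\mcM(\Omega,X)&\coloneqq\{\lambda\in\Reg(\Omega\times X\times\Omega):\text{the first and last marginals of $\lambda$ are $\mu$}\}.
\end{align*}
Given a random variable $r\colon\Omega\to X$ and $t\in\Aut(\Omega)$, we write $\lambda_{r,t}$ for the law of $\omega\mapsto(\omega,r(\omega),t^{-1}\omega)$. A random variable is \emph{simple} if its range is finite.

\begin{lem}\label{lem:density}
Let $D\subset X$ be dense. The measures $\lambda_{r,t}$, with $r$ simple and $D$-valued, are dense in $\mcM(\Omega,X)$. Consequently, their projections are dense in $\mcS(\Omega,X)$ and in $\Reg(X)$.
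\end{lem}
\begin{proof}
Fix $\lambda\in\mcM(\Omega,X)$, $\epsilon>0$, and finitely many continuous functions on $\Omega\times X\times\Omega$. Choose a partition of $\Omega$ into intervals $I_a$ and a finite cover of $X$ by non-empty open sets $U_j$, so that the functions oscillate by less than $\epsilon$ on each $I_a\times U_j\times I_b$. Take a Borel partition of $X$ into sets $X_j\subset U_j$, and points $x_j\in D\cap U_j$. By the condition on the marginals, there are partitions of $\Omega$ into sets $A_{ajb}\subset I_a$ and into sets $A'_{ajb}\subset I_b$ with
$$\mu(A_{ajb})=\mu(A'_{ajb})=\lambda(I_a\times X_j\times I_b).$$
Let $t$ map each $A'_{ajb}$ onto $A_{ajb}$, and let $r=x_j$ on $A_{ajb}$. The integrals of our functions against $\lambda$ and $\lambda_{r,t}$ then differ by at most $\epsilon$.
\end{proof}

If $\iota\colon G\to X$ is a compactification, the map $gt\mapsto\lambda_{\iota\circ g,t}$ therefore has dense image, and it identifies $C(\mcM(\Omega,X))$ with an algebra of functions on $G\wr\Omega$. For metrizable $X$ this is the compactification of \cite[Proposition~3.2]{iba}.

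\begin{defin}
Let $\varphi$ be a bounded continuous function on $G^n$. A \emph{monomial} of degree $n$ with \emph{kernel} $\varphi$ is a function on $G\wr\Omega$ of the form
$$Q(gt)=\int_{\Omega^n}\varphi(g(\omega_1),\dots,g(\omega_n))\prod_{i=1}^n e_i(\omega_i)\,e'_i(t^{-1}\omega_i)\,d\omega,$$
with $e_i,e_i'\in L^\infty(\Omega)$. A \emph{polynomial} is a finite sum of monomials.
\end{defin}

The product of two monomials is a monomial, whose kernel is the tensor product of the two kernels. By the Stone--Weierstrass theorem, $C(\mcM(\Omega,X))$ is the closed algebra generated by the monomials of degree one with kernel in $C(X)$. Discontinuous weights $e_1,e_1'$ do no harm here: since the marginals are fixed, they may be approximated in $L^2(\Omega)$ by continuous ones.

\begin{lem}\label{lem:monomials}
A monomial with kernel in $B(G^n)$ belongs to $B(G\wr\Omega)$. A monomial with kernel in $\WAP(G^n)$ belongs to $\WAP(G\wr\Omega)$.
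\end{lem}
\begin{proof}
Write $\varphi=\langle\pi(\cdot)v,w\rangle$ for an isometric representation $\pi$ of $G^n$ on a Hilbert space, respectively a reflexive space, $V$. The Bochner space $L^2(\Omega^n,V)$ is of the same kind. As in \cite[\textsection 1.5]{iba}, the group $G\wr\Omega$ acts on it continuously and isometrically by
$$(gt\cdot f)(\omega_1,\dots,\omega_n)=\pi(g(\omega_1),\dots,g(\omega_n))f(t^{-1}\omega_1,\dots,t^{-1}\omega_n).$$
The monomial is the coefficient associated with the vector $\omega\mapsto\prod_ie_i'(\omega_i)\,v$ and the functional $f\mapsto\int\prod_ie_i(\omega_i)\langle f(\omega),w\rangle\,d\omega$.
\end{proof}

\noindent\hrulefill

\section{Factors of randomized spaces}\label{s:factors}

\subsection{Slices}

Let $\mcF(X)$ stand for any one of $\Reg(X)$, $\mcS(\Omega,X)$ or $\mcM(\Omega,X)$. In each case there is a compact space $Z$ such that $\mcF(X)$ consists of the measures in $\Reg(Z\times X)$ whose marginal on $Z$ lies in a prescribed closed set. A continuous map $q\colon X\to Y$ induces a continuous map $q_*\colon\mcF(X)\to\mcF(Y)$. If $q$ is surjective then so is $q_*$, by Lemma~\ref{lem:density}.

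Let $X^+$ be obtained by adding an isolated point $\star$ to $X$. For $x\in X$, let $s_x\colon X^+\to X$ be the map that fixes $X$ pointwise and sends $\star$ to $x$.

\begin{defin}
The \emph{slice} of a function $\Phi\in C(\mcF(X))$ along $\lambda\in\mcF(X^+)$ is the function on $X$ given by
$$\Phi_\lambda(x)\coloneqq\Phi((s_x)_*\lambda).$$
\end{defin}

The map $(\lambda,x)\mapsto(s_x)_*\lambda$ is jointly continuous. By compactness, $\lambda\mapsto\Phi_\lambda$ is a norm-continuous map from $\mcF(X^+)$ to $C(X)$.

\begin{lem}\label{lem:slices}
Let $q\colon X\to Y$ be a continuous surjection of compact Hausdorff spaces, and let $\Phi\in C(\mcF(X))$. If $\Phi_\lambda$ factors through $q$ for a dense set of $\lambda\in\mcF(X^+)$, then $\Phi=\Psi\circ q_*$ for some $\Psi\in C(\mcF(Y))$.
\end{lem}
\begin{proof}
By continuity, all slices of $\Phi$ factor through $q$. Since $q_*$ is a quotient map, it suffices to show that $\Phi(\lambda_0)=\Phi(\lambda_1)$ whenever $q_*\lambda_0=q_*\lambda_1$.

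Let $E=\{(x_0,x_1)\in X^2:q(x_0)=q(x_1)\}$. There is $\rho\in\Reg(Z\times E)$ whose two projections to $Z\times X$ are $\lambda_0$ and $\lambda_1$. Indeed, by the Hahn--Banach theorem we need only check that $\int f_0\,d\lambda_0+\int f_1\,d\lambda_1\geq0$ for all real $f_0,f_1\in C(Z\times X)$ with $f_0(z,x_0)+f_1(z,x_1)\geq0$ on $Z\times E$. The function $m(z,y)=\min\{f_0(z,x):q(x)=y\}$ is bounded and lower semicontinuous, and
$$f_0(z,x)\geq m(z,q(x)),\qquad f_1(z,x)\geq-m(z,q(x)).$$
Integrating these inequalities against $\lambda_0$ and $\lambda_1$ gives what we need.

Partition $E$ into finitely many small Borel sets and collapse each of them to one of its points. This approximates $\rho$ without changing its marginal on $Z$. As $\Phi$ is continuous, we may thus assume that
$$\lambda_0=\sum_{j=1}^k\sigma_j\otimes\delta_{x_j},\qquad\lambda_1=\sum_{j=1}^k\sigma_j\otimes\delta_{x'_j},\qquad q(x_j)=q(x_j'),$$
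for positive measures $\sigma_j$ on $Z$. Now pass from $\lambda_0$ to $\lambda_1$ by replacing the points $x_j$ with the points $x_j'$, one at a time. The measures before and after the $j$-th step are $(s_{x_j})_*\lambda$ and $(s_{x'_j})_*\lambda$, where $\lambda\in\mcF(X^+)$ has $\star$ in the $j$-th place. Since $\Phi_\lambda(x_j)=\Phi_\lambda(x_j')$, no step changes the value of $\Phi$.
\end{proof}

\subsection{Roelcke precompact groups}

\begin{theorem}\label{thm:roelcke}
For every Polish group $G$,
\begin{align*}
\WAP(G\wr\Omega)\cap C(\mcM(\Omega,R(G)))&=C(\mcM(\Omega,W(G))),\\
\Hilb(G\wr\Omega)\cap C(\mcM(\Omega,R(G)))&=C(\mcM(\Omega,H(G))).
\end{align*}
In particular, if $G$ is Roelcke precompact, then
$$W(G\wr\Omega)\simeq\mcM(\Omega,W(G))\qquad\text{and}\qquad H(G\wr\Omega)\simeq\mcM(\Omega,H(G)).$$
\end{theorem}
\begin{proof}
The inclusions from right to left follow from Lemma~\ref{lem:monomials}. Conversely, suppose $\Phi\in C(\mcM(\Omega,R(G)))$ is weakly almost periodic. Let $\lambda=\lambda_{r,t}$, where $r$ is simple with values in $G\cup\{\star\}$. Put $A=r^{-1}(\star)$, and let $g\in G^\Omega$ be equal to $1$ on $A$ and to $r$ elsewhere. Then
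$$\Phi_\lambda(x)=\Phi(x^Agt)\qquad(x\in G).$$
So $\Phi_\lambda$ is the pullback of a translate of $\Phi$ by a continuous homomorphism, and it belongs to $\WAP(G)$. In other words, it factors through $R(G)\to W(G)$. By Lemmas~\ref{lem:density} and~\ref{lem:slices}, $\Phi\in C(\mcM(\Omega,W(G)))$. The same argument applies to $\Hilb$.

If $G$ is Roelcke precompact, then $C(\mcM(\Omega,R(G)))=\UC(G\wr\Omega)$ by \cite[Theorem~3.3]{iba}. This algebra contains both $\WAP(G\wr\Omega)$ and $\Hilb(G\wr\Omega)$.
\end{proof}

Recall that $G$ is \emph{Eberlein} if $\Hilb(G)=\WAP(G)$. Since $C(X)$ is recovered from $C(\mcM(\Omega,X))$ by restriction to the constant elements of $G^\Omega$, we obtain the following.

\begin{cor}
A Roelcke precompact Polish group $G$ is Eberlein if and only if $G\wr\Omega$ is.
\end{cor}

\subsection{Converses to the preservation theorems}

A \emph{representation} of a compact $G$-flow $X$ on a Banach space $V$ consists of an isometric representation of $G$ on $V$ and an equivariant weak$^*$-continuous map $\alpha\colon X\to V^*$. Let $\mcK$ be the class of Hilbert, reflexive, Asplund or Rosenthal spaces, or any other class that is $R$-closed in the sense of \cite[Definition~3.16]{iba}. Denote by $X_\mcK$ the factor of $X$ obtained by identifying the points that no representation on a space in $\mcK$ separates. If $X$ is metrizable, then $X_\mcK$ has an injective representation on a space in $\mcK$, and hence so does the $G\wr\Omega$-flow $\mcS(\Omega,X_\mcK)$ \cite[Remark~3.18 and Theorem~3.19]{iba}. We show that no larger factor of $\mcS(\Omega,X)$ has one.

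\begin{theorem}
For every compact metrizable $G$-flow $X$, we have $\mcS(\Omega,X)_\mcK=\mcS(\Omega,X_\mcK)$.
\end{theorem}
\begin{proof}
By the results just quoted, it remains to see that every representation $\alpha$ of $\mcS(\Omega,X)$ on a space $V\in\mcK$ factors through $\mcS(\Omega,X_\mcK)$. Let $\lambda$ be the law of $(\omega,r(\omega))$ for a simple $r\colon\Omega\to X^+$, and let $A=r^{-1}(\star)$. For $h\in G$ and $x\in X$ we have $(s_{hx})_*\lambda=h^A\cdot(s_x)_*\lambda$. Hence $x\mapsto\alpha((s_x)_*\lambda)$ is a representation of $X$ on $V$, with $G$ acting through $h\mapsto h^A$, and so it factors through $X_\mcK$. Apply Lemmas~\ref{lem:density} and~\ref{lem:slices} to the functions $\langle v,\alpha(\cdot)\rangle$, $v\in V$.
\end{proof}

Now let $M$ be a separable structure with at least two elements, classical or metric, in a countable language. Let $T$ be its theory, and let $T^R$ be the theory of $M^R$. By a \emph{formula} we mean a definable predicate without parameters, that is, a real continuous function on a type space. Fix finite tuples $x,y$ of variables of the main sort. Quantifier elimination for $T^R$ \cite[\textsection 3.5]{benOntheories} gives a homeomorphism
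$$S_{xy}(T^R)\simeq\Reg(S_{xy}(T)).$$
It sends the type of a random tuple to the law of its pointwise type, and it turns $\mbE\llbracket\varphi\rrbracket$ into the function $\nu\mapsto\int\varphi\,d\nu$. Recall also that, in any theory, the stable formulas in $(x,y)$ form a closed unital algebra, and so do the NIP formulas.

\begin{theorem}\label{thm:formulas}
A formula $\Phi(x,y)$ is stable for $T^R$ if and only if it belongs to the closed algebra generated by the formulas $\mbE\llbracket\varphi(x,y)\rrbracket$ with $\varphi(x,y)$ stable for $T$. The same holds with NIP in place of stable.
\end{theorem}
\begin{proof}
Sufficiency follows from the preservation theorems recalled in the introduction (\cite[Theorem~4.9]{benOntheories} and \cite{benVapChe}). For necessity, let $X=S_{xy}(T)$, and let $Y$ be the quotient of $X$ defined by the algebra of stable, respectively NIP, formulas. The set $D$ of types realized in $M$ is dense in $X$. Let $\lambda\in\Reg(X^+)$ be the law of a simple $r\colon\Omega\to D\cup\{\star\}$, and put $A=r^{-1}(\star)$. Choose simple random tuples $c,d$ on $\Omega\setminus A$ with $\tp(c(\omega),d(\omega))=r(\omega)$.

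Given tuples $a,b$ in $M$, extend $c$ to a random tuple $\tilde a$ equal to $a$ on $A$, and extend $d$ to a random tuple $\tilde b$ equal to $b$ on $A$. The slice $\Phi_\lambda$ is a formula of $T$, and
$$\Phi_\lambda(a,b)=\Phi(\tilde a,\tilde b).$$
As $\tilde a$ depends only on $a$, and $\tilde b$ only on $b$, finite configurations in $M$ witnessing the order property or the independence property for $\Phi_\lambda$ give the same configurations for $\Phi$ in $M^R$. So if $\Phi$ is stable, respectively NIP, then $\Phi_\lambda$ factors through $Y$. By Lemmas~\ref{lem:density} and~\ref{lem:slices}, $\Phi$ is a continuous function on $\Reg(Y)$. We conclude by the Stone--Weierstrass theorem.
\end{proof}

\noindent\hrulefill

\section{The Hilbert compactification in general}\label{s:hilbert}

For general $G$, a matrix coefficient of $G\wr\Omega$ need not extend continuously to $\mcM(\Omega,R(G))$, so Theorem~\ref{thm:roelcke} sees only part of $\Hilb(G\wr\Omega)$. To find the whole algebra we work directly with representations.

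\subsection{Vectors of bounded degree}

Fix a unitary representation $\pi$ of $G\wr\Omega$ on a Hilbert space $\mcH$. We will use the standard fact that the orthogonal projection of a vector $v$ onto the space fixed by a subgroup lies in the closed convex hull of the orbit of $v$ under that subgroup.

For measurable $A\subset\Omega$, let $P_A$ be the orthogonal projection onto the vectors fixed by $G^A$. Since $G^A$ is normal in $G^\Omega$, the projection $P_A$ commutes with $\pi(G^\Omega)$, and therefore with every $P_B$. Moreover,
$$P_AP_B=P_{A\cup B},\qquad\pi(t)P_A\pi(t)^{-1}=P_{tA},\qquad\lim_{\mu(A)\to0}\|P_Av-v\|=0\quad(v\in\mcH).$$
Given a partition $\mcA$ and a set of cells $S\subset\mcA$, define
$$E_S\coloneqq\prod_{A\in S}(1-P_A)\prod_{A\in\mcA\setminus S}P_A.$$
For fixed $\mcA$, these are mutually orthogonal projections with sum $1$.

\begin{defin}
We denote by $\mcH_d$ the space of vectors $v$ such that $E_Sv=0$ for every partition $\mcA$ and every $S\subset\mcA$ with $|S|>d$.
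\end{defin}

Each $\mcH_d$ is closed and $G\wr\Omega$-invariant. For $G=\mathbb T$, the next lemma is a consequence of \cite{solecki}. It is also analogous to Kwapie\'n's theorem on linear operators in $L^0$ \cite{kwapien}.

\begin{lem}\label{lem:degree}
The union of the spaces $\mcH_d$ is dense in $\mcH$.
\end{lem}
\begin{proof}
Put $D_d(\mcA)=\sum_{|S|\leq d}E_S$. Suppose $\mcA'$ refines $\mcA$ and $S'\subset\mcA'$. Then $E_{S'}\leq E_S$, where $S$ is the set of cells of $\mcA$ that contain a member of $S'$, and $|S|\leq|S'|$. Hence the projections $D_d(\mcA)$ decrease under refinement, and they converge strongly to the projection onto $\mcH_d$.

Fix a unit vector $v$ and $0<\epsilon<1$. Choose $0<\delta<1$ so that $\|v-P_Bv\|^2\leq\epsilon$ whenever $\mu(B)\leq\delta$. Let $p=\delta\epsilon$, and take $d$ with $(1-p)^d\leq1/2$. Given any partition $\mcA$, select its cells independently, each with probability $p$, and let $B$ be the union of the selected cells. By Markov's inequality, $\mu(B)>\delta$ with probability at most $\epsilon$. Also, $P_BE_S$ equals $E_S$ if no cell of $S$ is selected, and vanishes otherwise. Therefore
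$$2\epsilon\geq\mbE\|v-P_Bv\|^2=\sum_{S\subset\mcA}\big(1-(1-p)^{|S|}\big)\|E_Sv\|^2\geq\tfrac12\|v-D_d(\mcA)v\|^2.$$
Since $d$ does not depend on $\mcA$, the distance from $v$ to $\mcH_d$ is at most $2\sqrt\epsilon$.
\end{proof}

\subsection{Approximation by polynomials}

For $g\in G^\Omega$ and $\mu(C)>0$, let $\nu_C(g)$ be the law of $g$ conditioned on $C$. The next proof uses the classical comparison between sampling with and without replacement, familiar from the theory of $U$-statistics \cite{hoeffding}.

\begin{lem}\label{lem:sampling}
Let $\mcC$ be a partition, and let $v\in\mcH_d$ and $w\in\mcH$ be fixed by $\Aut(\Omega,\mcC)$. Then $\Phi(g)=\langle\pi(g)v,w\rangle$ is a uniform limit on $G^\Omega$ of finite sums of functions
\begin{equation}\label{eq:statistic}
g\longmapsto\int\varphi\,d\big(\nu_{C_1}(g)\otimes\dots\otimes\nu_{C_n}(g)\big),\qquad 0\leq n\leq d,\quad C_i\in\mcC,\quad\varphi\in B(G^n).
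\end{equation}
\end{lem}
\begin{proof}
We may assume that $\|v\|,\|w\|\leq1$. Call a finite sum of functions \eqref{eq:statistic} \emph{normalized} if the uniform norms of its kernels add up to at most $1$. For each power of two $N$, choose a partition $\mcA_N$ that divides every cell of $\mcC$ into $N$ cells of equal measure. We arrange that these partitions refine one another and generate the measure algebra. Let $G_N\subset G^\Omega$ be the group of functions constant on the cells of $\mcA_N$. The groups $G_N$ increase and have dense union.

Suppose that at most $d$ cells of $\mcA_N$ are drawn independently, each uniformly inside a prescribed cell of $\mcC$. Then a repetition occurs with probability at most $d^2/(2N)$. We use this bound twice.

First, we find a normalized sum $Q_N$ such that
\begin{equation}\label{eq:first}
|\Phi-Q_N|\leq d^2/N\quad\text{on }G_N.
\end{equation}
For $S\subset\mcA_N$ with $|S|\leq d$, define $\varphi_S\in B(G^{|S|})$ by
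$$\varphi_S\big((x_A)_{A\in S}\big)=\Big\langle\pi\Big(\prod_{A\in S}(x_A)^A\Big)E_Sv,\,E_Sw\Big\rangle.$$
By the Cauchy--Schwarz inequality, $\sum_S\|\varphi_S\|_\infty\leq1$. Let $g\in G_N$ take the value $g_A$ on the cell $A$. The projections $E_S$ commute with $\pi(g)$, and $G^A$ acts trivially on the range of $E_S$ when $A\notin S$. As $v\in\mcH_d$, it follows that $\Phi(g)=\sum_{|S|\leq d}\varphi_S((g_A)_{A\in S})$.

Let $\sigma$ be uniformly distributed among the permutations of $\mcA_N$ that keep each cell inside its $\mcC$-cell. Every such permutation is induced by an element of $\Aut(\Omega,\mcC)$, and $\Phi$ is invariant under conjugation by this group. Hence
$$\Phi(g)=\sum_{|S|\leq d}\mbE\,\varphi_S\big((g_{\sigma A})_{A\in S}\big).$$
The tuple $(\sigma A)_{A\in S}$ has the law of independent draws conditioned on the absence of repetitions. If we drop the conditioning, the right-hand side becomes the value at $g$ of a normalized sum $Q_N$ with kernels $\varphi_S$. The term indexed by $S$ changes by at most $\|\varphi_S\|_\infty d^2/N$. This proves \eqref{eq:first}.

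Second, let $g\in G^\Omega$ be arbitrary. Let $g^{(N)}$ be a random element of $G_N$ whose values on the cells of $\mcA_N$ are independent, with law $\nu_C(g)$ on the cells inside $C$. At $g^{(N)}$, the function \eqref{eq:statistic} is an average over $n$-tuples of cells. The term given by a tuple of distinct cells has as expectation the value of \eqref{eq:statistic} at $g$. Consequently, for every normalized sum $Q$,
\begin{equation}\label{eq:second}
|\mbE\,Q(g^{(N)})-Q(g)|\leq d^2/N.
\end{equation}

Now let $N'\geq N$. By \eqref{eq:first}, $|Q_N-Q_{N'}|\leq2d^2/N$ on $G_N$. By \eqref{eq:second}, $|Q_N-Q_{N'}|\leq4d^2/N$ on all of $G^\Omega$. Applying \eqref{eq:first} to $N'$, we get $|\Phi-Q_N|\leq5d^2/N$ on $G_{N'}$. Since $N'$ is arbitrary and both functions are continuous, this bound holds on $G^\Omega$.
\end{proof}

\begin{theorem}\label{thm:hilbert}
For every Polish group $G$, the algebra $\Hilb(G\wr\Omega)$ is the uniform closure of the polynomials with kernels in the algebras $B(G^n)$, $n\geq1$.
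\end{theorem}
\begin{proof}
Let $\mcQ$ be this closure. By Lemma~\ref{lem:monomials}, it is a closed unital subalgebra of $\Hilb(G\wr\Omega)$. We must show that it contains every coefficient $\Phi=\langle\pi(\cdot)v,w\rangle$. By Lemma~\ref{lem:degree}, we may assume that $v\in\mcH_d$. For a sufficiently fine partition $\mcP=\{I_a\}$, the projections of $v$ and $w$ onto the vectors fixed by $U\coloneqq\Aut(\Omega,\mcP)$ are as close as we wish to $v$ and $w$, and the first one is still in $\mcH_d$. So we may also assume that $U$ fixes $v$ and $w$.

Consider the matrix $\theta(t)=(\mu(I_a\cap tI_b))_{a,b}$. Its entries, seen as functions of $gt$, are monomials with kernel $1$. Its range is the compact set $\Delta$ of non-negative matrices with row sums $\mu(I_a)$ and column sums $\mu(I_b)$. Thus $f\circ\theta\in\mcQ$ for every $f\in C(\Delta)$.

Fix $\epsilon>0$ and $t_0\in\Aut(\Omega)$, and let $\mcC$ be the partition into the sets $I_a\cap t_0I_b$. Both $\pi(t_0)v\in\mcH_d$ and $w$ are fixed by $\Aut(\Omega,\mcC)$. By Lemma~\ref{lem:sampling}, there is a polynomial $Q\in\mcQ$, all of whose weights $e_i,e_i'$ are characteristic functions of cells of $\mcP$, such that
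$$|\Phi-Q|\leq\epsilon\quad\text{on }G^\Omega t_0.$$
Both $\Phi$ and $Q$ are invariant under left and right translation by $U$.

We claim that $|\Phi-Q|\leq2\epsilon$ on $G^\Omega t$ whenever $\eta\coloneqq\sum_{a,b}|\theta_{ab}(t)-\theta_{ab}(t_0)|$ is small enough. Choose $u\in U$ that, for all $a,b$, maps a subset of $I_a\cap tI_b$ of measure $\min(\theta_{ab}(t),\theta_{ab}(t_0))$ into $I_a\cap t_0I_b$. The partitions $(utI_b)_b$ and $(t_0I_b)_b$ agree outside a set of measure at most $\eta$, and corresponding cells have equal measure. So there is $s\in\Aut(\Omega)$, supported on a set of measure at most $\eta$, with $utI_b=st_0I_b$ for all $b$. This means that $t\in u^{-1}st_0U$, and hence
$$G^\Omega t\subset U\,s\,G^\Omega t_0\,U.$$
Now $s\to1$ as $\eta\to0$, and $\Phi-Q\in\UC(G\wr\Omega)$. The claim follows.

By compactness of $\Delta$, there are finitely many $Q_l\in\mcQ$ and a continuous partition of unity $(f_l)$ on $\Delta$ such that $|\Phi-Q_l|\leq2\epsilon$ wherever $f_l\circ\theta\neq0$. Then $\sum_l(f_l\circ\theta)Q_l$ is an element of $\mcQ$ within $2\epsilon$ of $\Phi$.
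\end{proof}

Equivalently, $H(G\wr\Omega)$ is the closure of the image of $G\wr\Omega$ in $\prod_{n\geq1}\mcM(\Omega^n,H(G^n))$, under the maps induced by the natural homomorphisms $G\wr\Omega\to G^n\wr\Omega^n$.

\subsection{When the Markov randomization suffices}

We can now decide when the first factor of this product determines the others. The proof uses the self-polar form of a faithful normal functional, introduced by Connes \cite{connes}.

\begin{theorem}\label{thm:criterion}
The following are equivalent for a Polish group $G$.
\begin{enumerate}
\item $H(G\wr\Omega)\simeq\mcM(\Omega,H(G))$.
\item $H(G\times G)\simeq H(G)\times H(G)$.
\item $H(G\times L)\simeq H(G)\times H(L)$ for every Polish group $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
In each condition the right-hand side is always a factor of the left-hand side, so only one inclusion of algebras is in question.

(1)$\Rightarrow$(2). Let $A=[0,1/2]$ and $A'=\Omega\setminus A$. Given $\varphi\in B(G^2)$, consider the monomial
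$$Q(gt)=4\int_{A\times A'}\varphi(g(\omega_1),g(\omega_2))\,d\omega.$$
It satisfies $Q(x^Ay^{A'})=\varphi(x,y)$. By (1), $Q$ lies in the closed algebra generated by the monomials of degree one with kernel $\psi\in\Hilb(G)$. On the elements $x^Ay^{A'}$, such a monomial has the form $c\psi(x)+c'\psi(y)$ for constants $c,c'$. Hence $\varphi\in C(H(G)\times H(G))$.

(2)$\Rightarrow$(3). Let $f(x,l)=\langle\pi(x,l)\xi,\xi'\rangle$ be a coefficient of a unitary representation of $G\times L$, which we may take to be separable. Write $u_x=\pi(x,1)$, and let $\mcN$ be the von Neumann algebra generated by these unitaries. Adding two vector functionals to a faithful normal state, we obtain a faithful normal positive functional $\psi$ on $\mcN$ with
$$\psi(a^*a)\geq\|a\xi\|^2+\|a\xi'\|^2\qquad(a\in\mcN).$$
Represent $\mcN$ on the GNS space of $\psi$, with cyclic and separating vector $\zeta$. The maps $V\colon a\zeta\mapsto a\xi$ and $V'\colon a\zeta\mapsto a\xi'$ extend to contractions that intertwine the actions of $\mcN$. So $T_l=(V')^*\pi(1,l)V$ is a contraction in the commutant $\mcN'$ on the GNS space, and $f(x,l)=\langle u_xT_l\zeta,\zeta\rangle$.

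Let $J$ and $\Delta_\zeta$ be the modular conjugation and the modular operator of $\zeta$, so that $J\zeta=\zeta$ and $J\Delta_\zeta^{1/2}a\zeta=a^*\zeta$. By Tomita's theorem, $J\mcN J=\mcN'$ \cite[Theorem~2.5.14]{brarob}. Hence $T_l=Jb_lJ$ for a contraction $b_l\in\mcN$. The sesquilinear form
$$\beta(a,b)\coloneqq\langle aJbJ\zeta,\zeta\rangle$$
on $\mcN$ is positive, because $\beta(a,a)=\langle\Delta_\zeta^{1/2}a^*\zeta,a^*\zeta\rangle$. Since $f(x,l)=\beta(u_x,b_l)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:equicontinuity}
|f(x,l)-f(y,l)|\leq\|\zeta\|\,\rho(x,y),\qquad\text{where }\rho(x,y)\coloneqq\beta(u_x-u_y,u_x-u_y)^{1/2}.
\end{equation}

The function $(x,y)\mapsto\beta(u_x,u_y)$ is a coefficient of the unitary representation $(x,y)\mapsto u_xJu_yJ$ of $G\times G$. By (2), it extends continuously to $H(G)\times H(G)$. So does $\rho$, and its extension vanishes on the diagonal. Given $\epsilon>0$, we can therefore cover $H(G)$ by finitely many open sets $\{p:\rho(p,x_i)<\epsilon\}$ with $x_i\in G$. If $(f_i)$ is a subordinate partition of unity, then \eqref{eq:equicontinuity} yields
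$$\Big|f(x,l)-\sum_if_i(x)f(x_i,l)\Big|\leq\epsilon\|\zeta\|$$
for all $x$ and $l$. As $f(x_i,\cdot)\in B(L)$, we conclude that $f\in C(H(G)\times H(L))$.

(3)$\Rightarrow$(1). By induction, $H(G^n)\simeq H(G)^n$. Thus every kernel in $B(G^n)$ is a uniform limit of sums of tensor products of elements of $\Hilb(G)$. The corresponding monomials are then uniform limits of sums of products of monomials of degree one. Now apply Theorem~\ref{thm:hilbert}.
\end{proof}

\begin{example}
Let $G$ be a connected, non-compact, simple Lie group with finite center. Such a group is not Roelcke precompact. Split a unitary representation of $G\times G$ into four summands, on each of which each factor either acts trivially or has no non-zero fixed vector. By the Howe--Moore theorem \cite[Theorem~2.2.20]{zimmer}, every coefficient has the form
$$c+f_1(x)+f_2(y)+f_3(x,y),\qquad f_1,f_2\in C_0(G),\quad f_3\in C_0(G\times G).$$
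So $H(G)$ is the one-point compactification and (2) holds. Therefore $H(G\wr\Omega)\simeq\mcM(\Omega,G\cup\{\infty\})$.
\end{example}

\begin{example}
Let $G$ be countably infinite and discrete. The characteristic function of the diagonal is a coefficient of the action of $G\times G$ on $\ell^2(G)$ by left and right translations. It does not extend continuously to $H(G)\times H(G)$, nor to $W(G)\times W(G)$, because its sections are not relatively norm compact. By the argument for (1)$\Rightarrow$(2), both formulas in \eqref{eq:formulas} fail for $G$.
\end{example}

\noindent\hrulefill

\section{Weakly almost periodic functions beyond polynomials}\label{s:wap}

We end by showing that Theorem~\ref{thm:hilbert} does not carry over to $\WAP(G\wr\Omega)$, even if arbitrary bounded kernels are allowed.

\begin{theorem}\label{thm:entropy}
Let $G$ be a countably infinite discrete group. There is a weakly almost periodic function $\Phi\colon G\wr\Omega\to[0,1]$ whose uniform distance to every polynomial is at least $1/2$.
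\end{theorem}

The construction combines two classical ideas. One is the use of thin sets to produce weakly almost periodic functions, as in \cite{chou}. The other is that entropy-like functionals on $\ell^1$ are almost linear without being close to linear ones, as in the work of Ribe \cite{ribe} and of Kalton and Peck \cite{kalpeck}.

\subsection{A normalized entropy}

Fix an infinite set $B\subset G$ such that $cB\cap B$ and $Bc\cap B$ are finite for every $c\neq1$. To obtain one, exhaust $G$ by an increasing sequence of finite symmetric sets $F_k\ni1$, and choose inductively $b_k\notin\bigcup_{j<k}(F_kb_j\cup b_jF_k)$. Partition $B$ into sets $B_n$, $n\geq1$, with $|B_n|=2^n$. For $s\in(0,1]$, put
$$\ell_x(s)\coloneqq\min\Big(1,\frac1n\log_2\frac1s\Big)\quad\text{if }x\in B_n,\qquad\ell_x(s)\coloneqq0\quad\text{if }x\notin B.$$
Write $p_g(x)=\mu\{g=x\}$, and define
$$\Phi(gt)\coloneqq\sum_{x\in G}p_g(x)\,\ell_x(p_g(x)),$$
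where the terms with $p_g(x)=0$ are zero. Each term is continuous in $g$ and is bounded by $p_g(x)$. The continuous functions $g\mapsto p_g(x)$ add up to $1$, so the series converges locally uniformly. Thus $\Phi$ is continuous, with values in $[0,1]$.

\begin{lem}\label{lem:wap}
The function $\Phi$ is weakly almost periodic.
\end{lem}
\begin{proof}
Since $\Phi$ is invariant under left and right translation by $\Aut(\Omega)$, it suffices to compare the two iterated limits of $\Phi(g_ih_j)$ for sequences $g_i,h_j\in G^\Omega$. We take all limits along a fixed non-principal ultrafilter. Let $\delta>0$.

We first find a finite set $S\subset G$ such that the sets
$$E_{ij}\coloneqq\{\omega:g_i(\omega)\notin S,\ h_j(\omega)\notin S,\ g_i(\omega)h_j(\omega)\in B\}$$
satisfy
\begin{equation}\label{eq:small}
\lim_j\mu(E_{ij})\leq2\delta\ \text{ for all }i,\qquad\lim_i\mu(E_{ij})\leq2\delta\ \text{ for all }j.
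\end{equation}
The formula $m(D)=\lim_j\mu\{h_j\in D\}$ defines a finitely additive probability measure on $G$. Write $m=m_0+m_1$, where $m_0(D)=\sum_{x\in D}m(\{x\})$ and $m_1\geq0$ vanishes on finite sets. The sets $a^{-1}B$, $a\in G$, have pairwise finite intersections, so $\sum_am_1(a^{-1}B)\leq1$. Hence every sufficiently large finite set $S$ satisfies
$$m_0(G\setminus S)\leq\delta\qquad\text{and}\qquad\sum_{a\notin S}m_1(a^{-1}B)\leq\delta.$$
For finite $F\subset G\setminus S$ we then have
$$\lim_j\mu(E_{ij})\leq\mu\{g_i\notin S\cup F\}+m(F^{-1}B\setminus S)\leq\mu\{g_i\notin S\cup F\}+2\delta.$$
Letting $F$ exhaust $G\setminus S$ gives the first half of \eqref{eq:small}. By the symmetric argument, the second half also holds for every sufficiently large $S$.

Next choose $0<\tau<1$ with $|S|\tau\leq\delta$. Then choose $n_0$ so large that $\log_2(1/\tau)\leq\delta n_0$ and that $B'=\bigcup_{n\geq n_0}B_n$ is disjoint from $SS$. Let $\ell'_x=\ell_x$ for $x\in B'$, and $\ell'_x=0$ otherwise. Define $\Phi'$ like $\Phi$, with $\ell'$ in place of $\ell$. The difference $\Phi-\Phi'$ is a continuous function of finitely many of the matrix coefficients $gt\mapsto p_g(x)$, so its two iterated limits agree.

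For $g,h\in G^\Omega$, let $p(a,b)=\mu\{g=a,\ h=b\}$. We compare
$$\Phi'(gh)=\sum_{a,b\in G}p(a,b)\,\ell'_{ab}(p_{gh}(ab))$$
with
$$I(g,h)\coloneqq\sum_{a\in S,\,b\in G}p(a,b)\,\ell'_{ab}(p_h(b))+\sum_{a\in G,\,b\in S}p(a,b)\,\ell'_{ab}(p_g(a)).$$
The pairs in $S\times S$ contribute nothing to any of these sums. Consider the pairs in $S\times G$. Those with $p(a,b)<\tau p_h(b)$ have total mass at most $|S|\tau\leq\delta$, and so do those with $p(a,b)<\tau p_{gh}(ab)$. We always have $p(a,b)\leq\min(p_h(b),p_{gh}(ab))$. So for the remaining pairs of positive mass, the ratio $p_h(b)/p_{gh}(ab)$ lies in $[\tau,1/\tau]$, and
$$|\ell'_{ab}(p_{gh}(ab))-\ell'_{ab}(p_h(b))|\leq\delta.$$
The pairs in $S\times G$ thus account for an error of at most $3\delta$, and by symmetry so do those in $G\times S$. Consequently,
\begin{equation}\label{eq:bilinear}
|\Phi'(g_ih_j)-I(g_i,h_j)|\leq6\delta+\mu(E_{ij}).
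\end{equation}

Finally, note that
$$I(g,h)=\sum_{a\in S}\int\chi_{\{g=a\}}\cdot\ell'_{ah}(p_h(h))\,d\mu+\sum_{b\in S}\int\ell'_{gb}(p_g(g))\cdot\chi_{\{h=b\}}\,d\mu.$$
Each integral is the inner product of two vectors in the unit ball of $L^2(\Omega)$, one depending only on $g$ and the other only on $h$. By weak compactness, the two iterated limits of $I(g_i,h_j)$ agree. By \eqref{eq:small} and \eqref{eq:bilinear}, those of $\Phi(g_ih_j)$ differ by at most $16\delta$. As $\delta$ was arbitrary, they are equal.
\end{proof}

\subsection{The distance to polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By Lemma~\ref{lem:wap}, it remains to show that $\|\Phi-Q\|_\infty\geq1/2$ for every polynomial $Q$. Divide $\Omega$ into $N$ equal intervals, and let $g_{n,N}$ be a random step function whose values on these intervals are independent and uniform in $B_n$. In the integral defining a monomial of degree $d$, the points $\omega_1,\dots,\omega_d$ lie in distinct intervals except on a set of measure at most $d^2/N$. When they do, the expected value of the kernel is its average over $(B_n)^d$, which does not depend on $N$. Hence there are numbers $q_n$, and a constant $c$ depending only on $Q$, such that
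$$|\mbE\,Q(g_{n,N})-q_n|\leq c/N\qquad\text{for all }n,N.$$

For fixed $n$, the law of large numbers gives $\mbE\,\Phi(g_{n,N})\to1$ as $N\to\infty$, because $\ell_x(2^{-n})=1$ for $x\in B_n$. Therefore $|1-q_n|\leq\|\Phi-Q\|_\infty$. On the other hand, $g_{n,n}$ takes each of its values on a set of measure at least $1/n$, so $\Phi(g_{n,n})\leq(\log_2n)/n$. Therefore $|q_n|\leq\|\Phi-Q\|_\infty+(c+\log_2n)/n$. Adding the two inequalities and letting $n\to\infty$, we obtain $1\leq2\|\Phi-Q\|_\infty$.
\end{proof}

The proof of (1)$\Rightarrow$(2) in Theorem~\ref{thm:criterion} applies unchanged to weakly almost periodic kernels. Thus $W(G\wr\Omega)\simeq\mcM(\Omega,W(G))$ implies $W(G\times G)\simeq W(G)\times W(G)$. In the Hilbert case the converse went through approximation by polynomials, which Theorem~\ref{thm:entropy} rules out as a general method.

\begin{question}
If a Polish group $G$ satisfies $W(G\times G)\simeq W(G)\times W(G)$, does it follow that $W(G\wr\Omega)\simeq\mcM(\Omega,W(G))$?
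\end{question}

\noindent\hrulefill

\begin{thebibliography}{BIT18}

\bibitem[Ben09]{benVapChe}
I.~Ben~Yaacov, \emph{Continuous and random Vapnik--Chervonenkis classes}, Israel J. Math. \textbf{173} (2009), 309--333.

\bibitem[Ben13]{benOntheories}
I.~Ben~Yaacov, \emph{On theories of random variables}, Israel J. Math. \textbf{194} (2013), 957--1012.

\bibitem[BIT18]{bit}
I.~Ben~Yaacov, T.~Ibarluc\'ia, and T.~Tsankov, \emph{Eberlein oligomorphic groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2181--2209; arXiv:1602.05097.

\bibitem[BK09]{benkei}
I.~Ben~Yaacov and H.~J. Keisler, \emph{Randomizations of models as metric structures}, Confluentes Math. \textbf{1} (2009), 197--223.

\bibitem[BT16]{bentsa}
I.~Ben~Yaacov and T.~Tsankov, \emph{Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8267--8294.

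\bibitem[BR87]{brarob}
O.~Bratteli and D.~W. Robinson, \emph{Operator algebras and quantum statistical mechanics~1}, second ed., Springer, 1987.

\bibitem[Cho82]{chou}
C.~Chou, \emph{Weakly almost periodic functions and Fourier--Stieltjes algebras of locally compact groups}, Trans. Amer. Math. Soc. \textbf{274} (1982), 141--157.

\bibitem[Con74]{connes}
A.~Connes, \emph{Caract\'erisation des espaces vectoriels ordonn\'es sous-jacents aux alg\`ebres de von Neumann}, Ann. Inst. Fourier \textbf{24} (1974), no.~4, 121--155.

\bibitem[Gla12]{glasner}
E.~Glasner, \emph{The group $\mathrm{Aut}(\mu)$ is Roelcke precompact}, Canad. Math. Bull. \textbf{55} (2012), 297--302.

\bibitem[Hoe48]{hoeffding}
W.~Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem[Iba17]{iba}
T.~Ibarluc\'ia, \emph{Automorphism groups of randomized structures}, J. Symb. Log. \textbf{82} (2017), 1150--1179; arXiv:1605.00473.

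\bibitem[KP79]{kalpeck}
N.~J. Kalton and N.~T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

\bibitem[Kei99]{kei99}
H.~J. Keisler, \emph{Randomizing a model}, Adv. Math. \textbf{143} (1999), 124--158.

\bibitem[Kwa73]{kwapien}
S.~Kwapie\'n, \emph{On the form of a linear operator in the space of all measurable functions}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{21} (1973), 951--954.

\bibitem[Ner01]{neretin}
Yu.~A. Neretin, \emph{Spreading maps (polymorphisms), symmetries of Poisson processes and matching summation}, arXiv:math-ph/0112046.

\bibitem[Rib79]{ribe}
M.~Ribe, \emph{Examples for the nonlocally convex three space problem}, Proc. Amer. Math. Soc. \textbf{73} (1979), 351--355.

\bibitem[Sol14]{solecki}
S.~Solecki, \emph{Unitary representations of the groups of measurable and continuous functions with values in the circle}, J. Funct. Anal. \textbf{267} (2014), 3105--3124.

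\bibitem[Zim84]{zimmer}
R.~J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
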